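\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\tikzset{cable/.style={line width=2pt},
         diagram/.style={baseline=2mm,scale=.85}}
\newcommand{\bx}[3]{\filldraw[thick,fill=white]
  (#1-.45,#2-.35) rectangle (#1+.45,#2+.35); \node at (#1,#2) {$#3$};}

\begin{document}

\title{Path spaces and the embedding theorem for subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
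\maketitle

\begin{abstract}
We give a short proof of the theorem of Jones and Penneys that a finite depth
subfactor planar algebra embeds in the bipartite graph planar algebra of its
principal graph. We realize the paths on the graph as orthonormal bases for
spaces of diagrams on which the planar algebra acts by stacking. We then show
that the matrix of a tangle in these bases is the state sum defining the graph
planar algebra. The proof needs only isotopy and finite dimensional linear
algebra, and it also applies in infinite depth.
\end{abstract}

\tableofcontents

\section{Introduction}

One productive way to construct a subfactor is to look for its standard
invariant inside a \underline{bipartite graph planar algebra} \cite{Jon00}.
The box spaces of such a planar algebra are sums of matrix algebras
$$
\bigoplus_{v,w}\End\big(\operatorname{span}
\{\text{paths of length $n$ from $v$ to $w$}\}\big),
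$$
and tangles act by explicit \underline{state sums}, so skein relations become
polynomial equations. The Haagerup and extended Haagerup planar algebras were
constructed this way in \cite{Pet10} and \cite{BMPS12}.

Jones and Penneys \cite{JP11} showed that every finite depth example can be
found by such a search. Their proof passes through a third planar algebra, made
of the relative commutants in the Jones tower of a strongly Markov inclusion.
They construct it with Pimsner-Popa bases, identify it with the graph planar
algebra by computing in loop algebras, and map into it by checking a generating
set of tangles. Coles, Huston, Penneys, and Srinivas \cite{CHPS18} extended this
argument to modules.

A second proof, due to Grossman, Morrison, Penneys, Peters, and Snyder
\cite{GMPPS18}, starts from the tensor functor
$\mathcal{C}\to\End(\mathcal{M})$ of a module category; see also \cite{Che20}.
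There the work lies in the pivotal structure, which is handled with module
traces and unitary dual functors, and in the translation between categories and
planar algebras \cite{Pen18}. These later papers prove more than we do. Our
purpose is to show that the original theorem follows from the definitions, with
neither towers nor tensor functors:

\begin{thm*}
Every finite depth subfactor planar algebra embeds, as a planar $*$-algebra, in
the bipartite graph planar algebra of its principal graph.
\end{thm*}

The saving comes from the way we draw an edge of the graph. It is a box with one
string on top and a minimal projection on each side, so that traversing it
backwards is the same as taking its adjoint. A single formula,
Lemma \ref{cap}, then evaluates a cap in any position and with either shading,
and cups follow by taking adjoints. The rotation, the left conditional
expectation, and Frobenius reciprocity need no separate treatment.

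The argument has three parts. In Section \ref{sec:paths}, we cut Hilbert spaces
$H_n(v,w)$ out of the given planar algebra $Q_\bullet$, and we show that the
paths of length $n$ from $v$ to $w$ form an orthonormal basis. In
Section \ref{sec:gpa}, we recall the state sum and write it as a product of
matrices. In Section \ref{sec:embed}, we send $x\in Q_{n,\pm}$ to the operator
on these spaces which stacks $x$ on top:
$$
\begin{tikzpicture}[diagram]
 \draw[cable] (-1.2,0)--(1.2,0) (0,0)--(0,1);
 \bx{0}{0}{\xi}
 \node[left] at (-1.2,0) {$v$}; \node[right] at (1.2,0) {$w$};
 \node[right] at (0,.8) {$n$};
\end{tikzpicture}
\quad\longmapsto\quad
\begin{tikzpicture}[diagram]
 \draw[cable] (-1.2,0)--(1.2,0) (0,0)--(0,2);
 \bx{0}{0}{\xi} \bx{0}{1.1}{x}
 \node[left] at (-1.2,0) {$v$}; \node[right] at (1.2,0) {$w$};
 \node[right] at (0,1.8) {$n$};
\end{tikzpicture}
$$
Theorem \ref{embed} states that this map is the required embedding.

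Several ingredients are borrowed. Three-sided boxes, their product, and the
corner diagram used in Proposition \ref{basis} come from Guionnet, Jones, and
Shlyakhtenko \cite{GJS11}. Hartglass and Penneys \cite[\S5.1]{HP14} compressed
such boxes by minimal projections and chose bases indexed by edges in order to
obtain the Cuntz-Krieger bimodule of the principal graph.
Proposition \ref{basis} is an elementary form of their identification, and path
models go back to Ocneanu and Sunder (see \cite{GHJ89}). Our map is a concrete
form of the action functor in \cite{GMPPS18}. What we add is the direct
verification that, on these spaces, stacking is the state sum.

Morrison and Walker \cite{MW10} also found a proof without towers, valid in
infinite depth. We have not been able to consult their preprint, and we rely on
the accounts in \cite{JP11} and \cite{Mor14}. It may overlap with our argument,
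and the comparison made above does not extend to it.

\section{The path spaces of a subfactor planar algebra}\label{sec:paths}

We attach a sequence of Hilbert spaces of diagrams to each pair of vertices of
the principal graph. After describing how the planar algebra acts on these
spaces, we show that they have bases of paths.

\subsection{Three-sided boxes and the principal graph}

\begin{nota}
We fix a subfactor planar algebra $Q_\bullet$ of modulus $d>0$ \cite{Jon99}.
Thus the $Q_{n,\pm}$ are finite dimensional C$^*$-algebras, $Q_{0,\pm}=\C$, the
involution is compatible with reflection of tangles, and closed diagrams are
invariant under spherical isotopy. Joining every string of $x$ to its mirror
image on $y^*$ gives a closed diagram $(x,y)$, and this is a positive definite
inner product. We have $(x,y)=(y^*,x^*)$, as both sides are the same diagram.
In pictures, a thick line is a bundle of parallel strings, and we omit the
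shading.
\end{nota}

\begin{defn}
For $k,n,l\geq 0$, let $Q(k,n,l)$ be a copy of $Q_{(k+n+l)/2,+}$, or zero if
$k+n+l$ is odd. We draw its elements with $k$ strings on the left, $n$ on top,
$l$ on the right, and the distinguished interval on the bottom. Joining boxes
side by side gives an associative product
$$
Q(k,n,l)\times Q(l,m,j)\longrightarrow Q(k,n+m,j).
$$
The involution is the left-right reflection $Q(k,n,l)\to Q(l,n,k)$, so
$(\xi\eta)^*=\eta^*\xi^*$. The product and the inner product are drawn as
\begin{equation}\label{pictures}
\xi\eta=
\begin{tikzpicture}[diagram]
 \draw[cable] (-1.7,0)--(1.7,0) (-.75,0)--(-.75,1) (.75,0)--(.75,1);
 \bx{-.75}{0}{\xi} \bx{.75}{0}{\eta}
\end{tikzpicture}
\qquad\text{and}\qquad
(\xi,\eta)=
\begin{tikzpicture}[diagram]
 \draw[cable,rounded corners=8pt] (-1.7,0) rectangle (1.7,1.5);
 \draw[cable] (-.75,.35) arc (180:0:.75);
 \bx{-.75}{0}{\xi} \bx{.75}{0}{\eta^*}
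\end{tikzpicture}\ .
\end{equation}
We identify $Q(k,0,k)$ with the C$^*$-algebra $Q_{k,+}$, drawn after a quarter
turn counterclockwise.
\end{defn}

\begin{defn}\label{graph}
Minimal projections $p\in Q_{k,+}$ and $q\in Q_{l,+}$ are
\underline{equivalent} if $p=aa^*$ and $q=a^*a$ for some $a\in pQ(k,0,l)q$.
Let $\V$ be the set of equivalence classes, divided into $\V_+$ and $\V_-$
according as $k$ is even or odd. Choose a representative $p_v\in Q_{k_v,+}$ of
each $v\in\V$, taking the empty diagram to represent its own class $\star$. The
\underline{path spaces} are
$$
H_n(v,w)=p_v\,Q(k_v,n,k_w)\,p_w .
$$
The \underline{principal graph} $\Gamma$ has vertex set $\V$, with
$\dim H_1(v,w)$ edges between $v\in\V_+$ and $w\in\V_-$. We say $Q_\bullet$ has
\underline{finite depth} if $\Gamma$ is finite, and we assume this until
Remark \ref{infinite}.
\end{defn}

This is the definition of the principal graph in \cite{MPS10}, which is the one
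used in \cite{JP11}. Indeed, counting the top string as a left string turns
$H_1(v,w)$ into the space denoted there by $\Hom(p_w,p_v\otimes X)$, where $X$
is a single string.

\begin{nota}
Put $\lambda(v)=(p_v,p_v)>0$, and give $H_n(v,w)$ the inner product
$$
\langle\xi,\eta\rangle=\frac{(\xi,\eta)}{\sqrt{\lambda(v)\lambda(w)}}.
$$
Then $p_v$ is a unit vector, and $*\colon H_n(v,w)\to H_n(w,v)$ is antiunitary.
\end{nota}

\begin{lem}\label{schur}
We have $H_0(v,v)=\C p_v$, and $H_0(v,w)=0$ if $v\neq w$.
\end{lem}
\begin{proof}
The first claim is the minimality of $p_v$. If $0\neq a\in H_0(v,w)$, then
$aa^*=cp_v$ and $a^*a=c'p_w$ for some scalars $c,c'$. Now $ca=aa^*a=c'a$ and
$c\lambda(v)=(a,a)>0$, so $c^{-1/2}a$ is an equivalence between $p_v$ and $p_w$.
\end{proof}

\subsection{Stacking}

\begin{defn}
A \underline{rectangular diagram} $D$ is a tangle whose inputs are filled with
elements of $Q_\bullet$, drawn with $n$ strings on the bottom, $m$ strings on
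top, and the distinguished interval on the left. Examples are the cap $\cap$,
the cup $\cup$, and an element of $Q_{n,\pm}$ with $n$ strings on each side. We
write $D^*$ for the top-bottom reflection of $D$, with the inputs replaced by
their adjoints.

The upper left region of $\xi\in H_n(v,w)$ is unshaded if $v\in\V_+$ and shaded
if $v\in\V_-$. When the left region of $D$ has the same shading, we may place
$D$ on top of $\xi$, and we call the result $D\cdot\xi\in H_m(v,w)$.
\end{defn}

\begin{fact}\label{stack}
The following hold whenever the diagrams fit together.
\begin{enumerate}
\item[(1)] The vector $D\cdot\xi$ depends only on $\xi$ and the value of $D$ in
$Q_\bullet$. If $D$ is $D_2$ placed on top of $D_1$, then
$D\cdot\xi=D_2\cdot(D_1\cdot\xi)$.
\item[(2)] If $B$ is $D$ with $i$ vertical strings added on the left and $j$ on
the right, and if $\alpha,\gamma$ have $i,j$ top strings respectively, then
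$$B\cdot(\alpha\beta\gamma)=\alpha\,(D\cdot\beta)\,\gamma.$$
\item[(3)] $\langle D\cdot\xi,\eta\rangle=\langle\xi,D^*\cdot\eta\rangle$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is the composition axiom of a planar algebra. Both sides of (2) are
$$
\begin{tikzpicture}[diagram]
 \draw[cable] (-2.4,0)--(2.4,0) (-1.5,0)--(-1.5,1.9)
   (0,0)--(0,1.9) (1.5,0)--(1.5,1.9);
 \bx{-1.5}{0}{\alpha} \bx{0}{0}{\beta} \bx{1.5}{0}{\gamma} \bx{0}{1.1}{D}
\end{tikzpicture}\ .
$$
For (3), slide $D$ from $\xi$ to $\eta^*$ along the inner arc in
\eqref{pictures}. It arrives rotated by a half turn, which is the composite of
the two reflections, so together with $\eta^*$ it forms $(D^*\cdot\eta)^*$.
\end{proof}

\subsection{The basis of paths}

\begin{nota}
For each $v\in\V_+$ and $w\in\V_-$, choose an orthonormal basis of $H_1(v,w)$,
and identify its elements with the edges of $\Gamma$ from $v$ to $w$. We
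identify the edge $\varepsilon$ traversed backwards with the adjoint
$\varepsilon^*$. Since $*$ is antiunitary, the edges from $v$ to $w$ now form
an orthonormal basis of $H_1(v,w)$ for \emph{all} $v,w\in\V$, and we need no
longer distinguish the two directions. A path stands for the product of its
edges, and the path of length zero at $v$ stands for $p_v$.
\end{nota}

\begin{lem}[Caps]\label{cap}
For edges $\varepsilon\colon v\to w$ and $\zeta\colon w\to u$,
\begin{equation}\label{eq:cap}
\cap\cdot(\varepsilon\zeta)
=\delta_{\zeta,\varepsilon^*}\sqrt{\frac{\lambda(w)}{\lambda(v)}}\;p_v .
\end{equation}
\end{lem}
\begin{proof}
The left side lies in $H_0(v,u)$. By Lemma \ref{schur}, it vanishes unless
$u=v$, in which case it is $cp_v$ for a scalar $c$. Closing the horizontal
strings over the top gives
$$
c\lambda(v)=(\varepsilon,\zeta^*)
=\delta_{\zeta,\varepsilon^*}\sqrt{\lambda(v)\lambda(w)}.\qedhere
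$$
\end{proof}

\begin{prop}[Path Bases]\label{basis}
The paths of length $n$ from $v$ to $w$ form an orthonormal basis of $H_n(v,w)$.
\end{prop}
\begin{proof}
We induct on $n$, the case $n=0$ being Lemma \ref{schur}.

Let $\alpha\varepsilon$ and $\beta\zeta$ be paths of length $n+1$ from $v$ to
$w$, with last edges $\varepsilon\colon u\to w$ and $\zeta$. In the diagram
$(\alpha\varepsilon,\beta\zeta)$, the innermost cap joins $\varepsilon$ to
$\zeta^*$. By \eqref{eq:cap}, the diagram vanishes if $\varepsilon\neq\zeta$,
and otherwise it equals $\sqrt{\lambda(w)/\lambda(u)}\,(\alpha,\beta)$. Dividing
by $\sqrt{\lambda(v)\lambda(w)}$ gives
$\langle\alpha\varepsilon,\beta\varepsilon\rangle=\langle\alpha,\beta\rangle$.
Hence the paths of length $n+1$ are orthonormal.

To see that they span, let $\xi\in H_{n+1}(v,w)$ and put $k=k_w$. Counting the
last top string of $\xi$ as a right string gives $\xi'\in p_vQ(k_v,n,k+1)$. Then
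$\xi=\xi'\kappa$, where the corner $\kappa\in Q(k+1,1,k)$ turns that string up
again:
$$
\xi'\kappa=
\begin{tikzpicture}[diagram]
 \draw[cable] (-1.1,0)--(0,0) (0,0)--(0,1) (0,-.15)--(2.2,-.15);
 \draw[rounded corners=8pt] (0,.2)--(1.5,.2)--(1.5,1);
 \draw[dashed] (.9,-.4) rectangle (1.9,.7);
 \bx{0}{0}{\xi'}
 \node[right] at (2.2,-.15) {$k$};
\end{tikzpicture}.
$$
The identity of $Q_{k+1,+}$ is a finite sum of minimal projections, each
equivalent to some $p_{u_i}$. Thus $1=\sum_i a_ia_i^*$ with
$a_i\in Q(k+1,0,k_{u_i})p_{u_i}$, and
\begin{equation}\label{eq:span}
\xi=\xi'\kappa p_w=\sum_i(\xi'a_i)(a_i^*\kappa p_w)
\in\sum_i H_n(v,u_i)\,H_1(u_i,w).
\end{equation}
The first factors are spanned by paths by induction, and the second factors are
spanned by edges.
\end{proof}

\begin{cor}[Cups]\label{cup}
For every vertex $v$,
\begin{equation}\label{eq:cup}
\cup\cdot p_v=\sum_{\varepsilon\colon v\to w}
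\sqrt{\frac{\lambda(w)}{\lambda(v)}}\;\varepsilon\varepsilon^*,
\end{equation}
where the sum is over all edges leaving $v$. Moreover, $\Gamma$ is connected,
and $\lambda$ is its Frobenius-Perron eigenvector, with eigenvalue $d$.
\end{cor}
\begin{proof}
By Fact \ref{stack}(3) and Proposition \ref{basis}, the matrix of $\cup$ is the
adjoint of the matrix \eqref{eq:cap} of $\cap$. This is \eqref{eq:cup}. Capping
it gives $d\lambda(v)=\sum_{\varepsilon\colon v\to w}\lambda(w)$, so $\lambda$
is a positive eigenvector. Counting the left strings of $p_v$ as top strings
gives a nonzero element of $H_{k_v}(\star,v)$, so there is a path from $\star$
to $v$.
\end{proof}

\section{The bipartite graph planar algebra}\label{sec:gpa}

We recall the planar algebra $G_\bullet$ of $\Gamma$ from \cite{Jon00}, with the
conventions of \cite[\S3.4]{JP11}, and we restate its definition in terms of
matrices. Only ratios of entries of the Frobenius-Perron eigenvector occur, so
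by Corollary \ref{cup} we may use $\lambda$.

\begin{defn}\label{gpa}
The space $G_{n,\pm}$ has as a basis the loops of length $2n$ on $\Gamma$ based
in $\V_\pm$. The involution is the antilinear map which reverses loops.

Isotope a tangle $T$ into \underline{standard form}: every disk is a rectangle
with half its strings on top, half on the bottom, and its distinguished interval
on the left, and the inputs and the local extrema of the strings lie at disjoint
heights. A \underline{state} $\sigma$ labels the unshaded regions by $\V_+$, the
shaded regions by $\V_-$, and each string by an edge joining the labels on its
two sides. Reading clockwise from the distinguished interval, it induces a loop
on each input and a loop $\ell_\sigma$ on the output. Its weight $c(\sigma)$ is
the product, over the local extrema, of $\sqrt{\lambda(w)/\lambda(v)}$, where
$w$ labels the inside of the bend and $v$ the outside. The action of $T$ is the
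multilinear extension of
$$
T(\ell_1,\dots,\ell_q)=\sum_\sigma c(\sigma)\,\ell_\sigma,
$$
where the sum is over the states inducing $\ell_i$ on the $i$-th input for all
$i$.
\end{defn}

\begin{nota}
Each loop of length $2n$ is uniquely of the form $[\alpha\beta^*]$, where
$\alpha$ and $\beta$ are paths of length $n$ with the same endpoints. They are
the labels along the top and the bottom of the rectangle, read from left to
right. We identify this loop with the matrix unit sending $\beta$ to $\alpha$.
By Proposition \ref{basis}, this gives
\begin{equation}\label{eq:G}
G_{n,\pm}=\bigoplus_{v\in\V_\pm,\ w\in\V}\End\big(H_n(v,w)\big),
\end{equation}
and the involution becomes the operator adjoint.
\end{nota}

Cut a tangle $T$ in standard form into horizontal bands $B_1,\dots,B_r$,
numbered from the bottom, so that each band consists of vertical strings and
exactly one input, cap, or cup. Write a path along the bottom of $B_j$ as
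$\alpha\beta\gamma$, where $\alpha$ and $\gamma$ lie under the vertical strings
on the left and on the right. Given inputs $g_1,\dots,g_q$ from $G_\bullet$,
define a linear map $M_j$ on the basis of paths by
$$
M_j(\alpha\beta\gamma)=\alpha\,m_j(\beta)\,\gamma,\qquad
m_j(\beta)=
\begin{cases}
g_i(\beta)&\text{for the $i$-th input,}\\
\text{the right side of \eqref{eq:cap}}
  &\text{for a cap, with $\beta=\varepsilon\zeta$,}\\
\text{the right side of \eqref{eq:cup}}
  &\text{for a cup, with $\beta=p_v$.}
\end{cases}
$$

\begin{lem}\label{transfer}
Under \eqref{eq:G}, we have $T(g_1,\dots,g_q)=M_r\cdots M_1$, where an empty
product is the identity.
\end{lem}
\begin{proof}
By multilinearity, we may assume each $g_i$ is a loop. An entry of
$M_r\cdots M_1$ is a sum, over all ways of putting a path on each intermediate
cut, of products of entries of the $M_j$. Such a product is nonzero exactly when
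the two paths bounding each band label its regions and strings consistently and
induce $g_i$ on the $i$-th input. These labelings are the states in
Definition \ref{gpa}. In \eqref{eq:cap} and \eqref{eq:cup}, the vertex $w$
labels the inside of the bend, so the product is $c(\sigma)$.
\end{proof}

\section{The Embedding Theorem}\label{sec:embed}

For $x\in Q_{n,\pm}$, let $\Phi(x)\in G_{n,\pm}$ be the operator
$\xi\mapsto x\cdot\xi$ on the path spaces in \eqref{eq:G}. In terms of loops,
$$
\Phi(x)=\sum_{[\alpha\beta^*]}\langle x\cdot\beta,\alpha\rangle\,[\alpha\beta^*].
$$

\begin{thm}\label{embed}
The map $\Phi\colon Q_\bullet\to G_\bullet$ is an injective homomorphism of
planar $*$-algebras.
\end{thm}
\begin{proof}
Clearly $\Phi$ is linear, and $\Phi(x^*)=\Phi(x)^*$ by Fact \ref{stack}(3).

Let $T$ be a tangle in standard form, cut into bands $B_1,\dots,B_r$ as above,
and fill its inputs with elements $x_1,\dots,x_q$ of $Q_\bullet$. By
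Fact \ref{stack}(1), the operator $\Phi(T(x_1,\dots,x_q))$ stacks $B_1$, then
$B_2$, and so on. By Fact \ref{stack}(2),
$$
B_j\cdot(\alpha\beta\gamma)=\alpha\,(D\cdot\beta)\,\gamma,
$$
where $D$ is the input, cap, or cup in $B_j$. If $D=x_i$, then
$D\cdot\beta=\Phi(x_i)(\beta)$ by definition. Otherwise $D\cdot\beta$ is given
by \eqref{eq:cap} or \eqref{eq:cup}. So stacking $B_j$ is the map $M_j$ for the
inputs $g_i=\Phi(x_i)$, and Lemma \ref{transfer} gives
$$
\Phi(T(x_1,\dots,x_q))=M_r\cdots M_1=T(\Phi(x_1),\dots,\Phi(x_q)).
$$

Finally, suppose $\Phi(x)=0$. Applying the last identity to the inner product
tangle with inputs $x$ and $x^*$ gives $(x,x)\Phi(1)=0$, where $1$ is the empty
diagram. As $\Phi(1)$ is the identity operator of $G_{0,\pm}\neq 0$, we have
$(x,x)=0$, and so $x=0$.
\end{proof}

\begin{rem}\label{infinite}
The same proof covers infinite depth, as does that of \cite{MW10}. The graph
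$\Gamma$ is always locally finite, since by \eqref{eq:span} with $n=0$, every
neighbor of $w$ is one of the finitely many $u_i$. We keep the weights $\lambda$
and replace the direct sum in \eqref{eq:G} by a direct product. Each matrix
entry above is still a finite sum, and nothing else changes.
\end{rem}

\begin{cor}
The planar algebra of a finite index, finite depth $II_1$-subfactor embeds in
the bipartite graph planar algebra of the principal graph of the subfactor.
\end{cor}
\begin{proof}
A finite depth subfactor is extremal \cite{Pop90}, so its higher relative
commutants form a subfactor planar algebra \cite{Jon99}, which has the same
principal graph. Now apply Theorem \ref{embed}.
\end{proof}

\begin{thebibliography}{GMPPS18}

\bibitem[BMPS12]{BMPS12} S.~Bigelow, S.~Morrison, E.~Peters, and N.~Snyder,
\emph{Constructing the extended Haagerup planar algebra}, Acta Math.
\textbf{209} (2012), 29--82.

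\bibitem[Che20]{Che20} Q.~Chen, \emph{Standard $\lambda$-lattices, rigid C$^*$
tensor categories, and (bi)modules}, arXiv:2009.09273.

\bibitem[CHPS18]{CHPS18} D.~Coles, P.~Huston, D.~Penneys, and S.~Srinivas,
\emph{The module embedding theorem via towers of algebras}, arXiv:1810.07049.

\bibitem[GHJ89]{GHJ89} F.~Goodman, P.~de la Harpe, and V.~F.~R.~Jones,
\emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer,
1989.

\bibitem[GJS11]{GJS11} A.~Guionnet, V.~F.~R.~Jones, and D.~Shlyakhtenko,
\emph{A semi-finite algebra associated to a subfactor planar algebra},
J. Funct. Anal. \textbf{261} (2011), arXiv:0911.4728.

\bibitem[GMPPS18]{GMPPS18} P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, and
N.~Snyder, \emph{The Extended Haagerup fusion categories}, arXiv:1810.06076.

\bibitem[HP14]{HP14} M.~Hartglass and D.~Penneys, \emph{C$^*$-algebras from
planar algebras I: canonical C$^*$-algebras associated to a planar algebra},
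arXiv:1401.2485.

\bibitem[Jon99]{Jon99} V.~F.~R.~Jones, \emph{Planar algebras, I},
arXiv:math/9909027.

\bibitem[Jon00]{Jon00} V.~F.~R.~Jones, \emph{The planar algebra of a bipartite
graph}, Knots in Hellas '98, World Scientific, 2000, 94--117.

\bibitem[JP11]{JP11} V.~F.~R.~Jones and D.~Penneys, \emph{The embedding theorem
for finite depth subfactor planar algebras}, Quantum Topol. \textbf{2} (2011),
301--337, arXiv:1007.3173.

\bibitem[Mor14]{Mor14} S.~Morrison, \emph{An obstruction to subfactor principal
graphs from the graph planar algebra embedding theorem}, Bull. London Math. Soc.
\textbf{46} (2014), 600--608.

\bibitem[MPS10]{MPS10} S.~Morrison, E.~Peters, and N.~Snyder, \emph{Skein theory
for the $D_{2n}$ planar algebras}, J. Pure Appl. Algebra \textbf{214} (2010),
arXiv:0808.0764.

\bibitem[MW10]{MW10} S.~Morrison and K.~Walker, \emph{The graph planar algebra
embedding theorem}, preprint, 2010.

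\bibitem[Pen18]{Pen18} D.~Penneys, \emph{Unitary dual functors for unitary
multitensor categories}, arXiv:1808.00323.

\bibitem[Pet10]{Pet10} E.~Peters, \emph{A planar algebra construction of the
Haagerup subfactor}, Internat. J. Math. \textbf{21} (2010), arXiv:0902.1294.

\bibitem[Pop90]{Pop90} S.~Popa, \emph{Classification of subfactors: the
reduction to commuting squares}, Invent. Math. \textbf{101} (1990), 19--43.

\end{thebibliography}

\end{document}
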